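# The normalization of the Chow variety from one interpolation formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raicu, Sam and Weyman prove, in every characteristic, that the coordinate ring of the variety of products of $d$ linear forms has normalization $\bigoplus_m \mathrm D^d(\operatorname{Sym}^m U)$. We give a short proof from the fundamental theorem of symmetric polynomials. One Lagrange interpolation formula produces a common denominator for the whole ring, which proves finiteness and birationality together. The proof also works over $\mathbb Z$, and it shows that $dn+2$ explicit linear coordinates suffice, where $\dim U=n+1$.

## 1. Introduction

Let $k$ be a field and let $d,n\ge1$. Let $S=k[u_{ij}]$ be the polynomial ring on a matrix of variables with rows $1\le i\le d$ and columns $0\le j\le n$. The generic product of linear forms is
$$
F(x_0,\dots,x_n)=\prod_{i=1}^d\,(u_{i0}x_0+\dots+u_{in}x_n).
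$$
We consider three graded subrings $C\subseteq B\subseteq A$ of $S$.

- $A=\bigoplus_{m\ge 0} A_m$, where $A_m$ consists of the polynomials that are homogeneous of degree $m$ in each row.
- $B=A^{\mathfrak S_d}$, where $\mathfrak S_d$ permutes the rows. Thus $B_m$ is the divided power $\mathrm D^d(\operatorname{Sym}^mU)$, with $U=k^{n+1}$.
- $C$ is the $k$-algebra generated by the coefficients of $F$. It is the coordinate ring of the variety $Y_{d,n}$ of products of $d$ linear forms, the cone over the Chow variety of zero-cycles of degree $d$ in $\mathbb P^n$.

In [RSW] these rings are called $A_{d,n}$, $B_{d,n}$ and $k[Y_{d,n}]$. For $n=0$ they coincide, and there is nothing to prove.

**Theorem 1** ([RSW, Theorem 2.3]). *In every characteristic, $B$ is the normalization of $C$. That is, $B$ is a finite $C$-module and is the integral closure of $C$ in $\operatorname{Frac}C$.*

### Previous proofs

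The relation between symmetric powers and Chow varieties goes back to Nagata [Na] and was studied further by Neeman [Ne]. Rydh [Ry] compares them over a general base. The proofs of Theorem 1 known to me treat finiteness and birationality separately.

*In characteristic zero*, the shortest is Brion's [Br]. A concise account for $d=n+1$ is in [BHI, §3]. One first proves that $\operatorname{Spec}B\to Y_{d,n}$ is finite. Unique factorization and the properties of quotients then show that this map is generically injective. Finally, a dominant generically injective map is birational. This last implication is false in positive characteristic.

*In arbitrary characteristic*, the most direct is that of [RSW]. Finiteness comes from the graded Nakayama lemma and the Nullstellensatz, applied to forms of Eisenbud and Schreyer [ES, Proposition 5.2] with no common zero on $(\mathbb P^n)^d$. Birationality comes from the equality $[\operatorname{Frac}A:\operatorname{Frac}B]=d!$ and the bound $[\operatorname{Frac}A:\operatorname{Frac}C]\le d!$. For the bound, they adjoin the roots of one polynomial, set up linear equations for the remaining coordinates, and prove that a $d\times d$ determinant is nonzero.

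### What is new

Put $N=dn$. Define $z_0,\dots,z_N,\theta\in C_1$ by
$$
F(1,s,\dots,s^n)=\sum_{j=0}^N z_js^j,
\qquad
\theta=\sum_{i=1}^d u_{in}\prod_{i'\ne i}u_{i'0}.
$$
Thus $\theta$ is the coefficient of $x_0^{d-1}x_n$ in $F$. Let
$$
D=k[z_0,\dots,z_N,\theta]\subseteq C .
$$

**Theorem 2.** *There is a nonzero $\delta\in D$ with $\delta B\subseteq D$. Moreover, $B$ is the normalization of every ring between $D$ and $B$.*

This contains Theorem 1. Its proof replaces both halves of the earlier arguments by the single formula (3) below. It needs no Nullstellensatz, Nakayama lemma, analysis of fibres, degree of a field extension, or determinant, and the characteristic plays no role. Apart from the theorem on symmetric polynomials, it uses only that polynomial rings over $k$ are Noetherian and integrally closed.

The ingredients are classical. The $z_j$ are the Eisenbud–Schreyer forms. Passing to generic roots is the device in the classical proof of Kronecker's theorem on the coefficients of a product of polynomials (see [Ed] for that theorem). The interpolation formula is a standard way to prove Lagrange's theorem on rational functions of the roots of an equation (see [Ti] for that theorem). What is new, to my knowledge, is the observation that the single coefficient $\theta$ is a Lagrange resolvent for $F(1,s,\dots,s^n)$, and the resulting proof of Theorem 2.

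## 2. The proof

The idea is that a factorization of $F$ groups the $N$ roots of $F(1,s,\dots,s^n)$ into $d$ blocks of size $n$. The value of $\theta$ determines the grouping, so we can interpolate over all groupings.

Take variables $t,r_1,\dots,r_N$, and let $e_0=1,e_1,\dots,e_N$ be the elementary symmetric polynomials in the $r_a$. Let $E$ be the ring spanned by the elements $t^mf(r)$, where $f$ has degree at most $m$ in each $r_a$. The group $\mathfrak S_N$ acts on $E$ by permuting the $r_a$, and
$$
E^{\mathfrak S_N}=k[te_0,\,te_1,\,\dots,\,te_N].\tag{1}
$$
This is the fundamental theorem of symmetric polynomials with its usual degree bound. Indeed, if $f$ is symmetric, its lexicographically leading monomial $r^\alpha$ has $m\ge\alpha_1\ge\dots\ge\alpha_N$. We cancel it by a multiple of $e_1^{\alpha_1-\alpha_2}\cdots e_N^{\alpha_N}$, a product of $\alpha_1\le m$ factors, and repeat.

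**Step 1: substitute roots.** Let $\Pi$ be the set of unordered partitions of $\{1,\dots,N\}$ into $d$ blocks of size $n$. For a block $I$, write $e_j(I)$ for the $j$th elementary symmetric polynomial in the $r_a$ with $a\in I$. For $\pi=\{I_1,\dots,I_d\}\in\Pi$, define a ring homomorphism
$$
\varphi_\pi:B\to E,\qquad
\varphi_\pi(b)=t^m\,b\big|_{u_{ij}=e_j(I_i)}\quad\text{for } b\in B_m .
$$
The values lie in $E$, because each $r_a$ enters only one row, and does so with degree at most one. Since $b$ is symmetric in the rows, the numbering of the blocks does not matter. Hence $\sigma\circ\varphi_\pi=\varphi_{\sigma\pi}$ for $\sigma\in\mathfrak S_N$.

Each $\varphi_\pi$ is injective. The power of $t$ records $m$, and on $B_m$ setting all $u_{i0}=1$ loses nothing, by homogeneity in each row. The other $u_{ij}$ are replaced by the elementary symmetric polynomials of disjoint sets of variables, which are algebraically independent.

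The substitution turns $F(1,s,\dots,s^n)$ into $\prod_{a=1}^N(1+r_as)$. Therefore
$$
\varphi_\pi(z_j)=te_j,
\qquad
\theta_\pi:=\varphi_\pi(\theta)=t\sum_{I\in\pi}\ \prod_{a\in I}r_a .\tag{2}
$$
The $\theta_\pi$ are pairwise distinct, because the monomials of $\theta_\pi$ list the blocks of $\pi$.

**Step 2: interpolate.** For $b\in B$, put
$$
L_b(T)=\sum_{\pi\in\Pi}\varphi_\pi(b)\prod_{\rho\ne\pi}(T-\theta_\rho)\ \in E[T].\tag{3}
$$
The group $\mathfrak S_N$ permutes the summands. By (1), the coefficients of $L_b$ lie in $k[te_0,\dots,te_N]$.

Now fix $\pi$ and set $T=\theta_\pi$. Only one summand survives, and by (2),
$$
\varphi_\pi(b)\prod_{\rho\ne\pi}(\theta_\pi-\theta_\rho)
=L_b(\theta_\pi)\ \in\ k[te_0,\dots,te_N,\theta_\pi]=\varphi_\pi(D).
$$
Taking $b=1$ shows that the nonzero product on the left equals $\varphi_\pi(\delta)$ for some $\delta\in D$. Thus $\varphi_\pi(\delta b)\in\varphi_\pi(D)$ for every $b\in B$. By injectivity, $\delta B\subseteq D$.

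**Step 3: conclude.** The $D$-module $B$ is isomorphic to the ideal $\delta B$ of the Noetherian ring $D$, so it is finite. Also $B\subseteq\delta^{-1}D\subseteq\operatorname{Frac}D$. Hence $B$ is finite over every ring between $D$ and $B$, and has the same fraction field.

It remains to recall why $B$ is integrally closed. Let $f=a/b$ be integral over $B$, where $a,b\in B$ and $b\neq0$. Since $S$ is integrally closed, $f\in S$. Write $f=f'+f''$, where $f'\in A$ and $f''$ collects the monomials whose row degrees are not all equal. Every monomial of $bf''$ also has unequal row degrees, whereas $bf''=a-bf'\in A$. So $f''=0$ and $f\in A$. Finally, $f=a/b$ is symmetric in the rows, so $f\in B$.

This proves Theorems 2 and 1. ∎

## 3. By-products and an example

**Other base rings.** The proof is unchanged if $k$ is any Noetherian integrally closed domain, such as $\mathbb Z$.

**A hypersurface model.** By (2), $P=k[z_0,\dots,z_N]$ is a polynomial ring. Identify $B$ with its image under one $\varphi_\pi$. By (1),
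$$
\Phi(T)=\prod_{\rho\in\Pi}(T-\theta_\rho)
$$
lies in $P[T]$, and we have $\Phi(\theta)=0$ and $\delta=\Phi'(\theta)$. The group $\mathfrak S_N$ permutes the distinct roots of $\Phi$ transitively, so $\Phi$ is the minimal polynomial of $\theta$ over $\operatorname{Frac}P$. Hence $D\cong P[T]/(\Phi)$.

Thus, in every characteristic, $(z_0:\dots:z_N:\theta)$ maps the projective Chow variety finitely and birationally onto a hypersurface in $\mathbb P^{N+1}$. In particular, we recover the classical formula for its degree,
$$
|\Pi|=\frac{(dn)!}{d!\,(n!)^d}.
$$

**Finiteness of $A$.** The algebra $A$ is generated by the finitely many monomials $a\in A_1$. Each is a root of $\prod_{\sigma\in\mathfrak S_d}(T-\sigma a)\in B[T]$. So all the extensions $P\subseteq D\subseteq B\subseteq A$ are finite. This recovers [RSW, Proposition 2.7].

**Example.** Let $d=n=2$. The three $\theta_\pi$ are
$$
t(r_1r_2+r_3r_4),\qquad t(r_1r_3+r_2r_4),\qquad t(r_1r_4+r_2r_3).
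$$
So $\Phi$ is the resolvent cubic of a quartic:
$$
\Phi(T)=T^3-z_2T^2+(z_1z_3-4z_0z_4)T-(z_0z_3^2+z_1^2z_4-4z_0z_2z_4).
$$
Write $F=\sum_{i\le j}c_{ij}x_ix_j$. Then $(z_0,\dots,z_4)=(c_{00},c_{01},c_{11}+c_{02},c_{12},c_{22})$ and $\theta=c_{02}$. The relation $\Phi(\theta)=0$ reads
$$
4c_{00}c_{11}c_{22}+c_{01}c_{02}c_{12}-c_{00}c_{12}^2-c_{11}c_{02}^2-c_{22}c_{01}^2=0 .
$$
This is the equation of the reducible conics, in characteristic $2$ as well (compare [RSW, Example 2.5]).

## 4. Supplement: the regularity theorem

This section is not needed for Theorem 1. It gives a short proof of the regularity theorem of [RSW] by counting dimensions, in place of their computation of the $\mathfrak S_d$-action on the canonical module.

Assume $\operatorname{char}k=0$ and $d\ge2$. For a partition $\lambda$ of $d$, let $V_\lambda$ be the irreducible representation of $\mathfrak S_d$ and $\mathbf S_\lambda$ the Schur functor. Schur–Weyl duality gives
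$$
A=\bigoplus_\lambda M_\lambda\otimes V_\lambda,
\qquad
M_\lambda=\bigoplus_{m\ge 0}\mathbf S_\lambda(\operatorname{Sym}^mU).
$$
Regularity is taken over the coordinate ring of the space of forms of degree $d$. It is determined by local cohomology, so it can equally be computed over $P$.

Like [RSW], we use that $A$ is Cohen–Macaulay. This holds for every normal affine semigroup ring [Ho], and $A$ is normal by the argument of Step 3. Consequently $A$ and its summands $M_\lambda$ are graded free $P$-modules, and $\operatorname{reg}M_\lambda$ is the largest degree of a basis element.

**Proposition 3.** *Let $w$ be the number of rows of $\lambda$ if $n$ is even, and the number of columns if $n$ is odd. Let $j_\lambda$ be the least $j\ge0$ with $\binom{n+j}{n}\ge w$. Then*
$$
\operatorname{reg}M_\lambda=(d-1)n-j_\lambda .
$$

*Proof.* Let $a_1,a_2,\dots\ge0$ be the degrees of a $P$-basis of $M_\lambda$, and put $h(m)=(m+1)\cdots(m+n)/n!$. Compute the Hilbert polynomial of $M_\lambda$ from this basis, and also from the hook-content formula [St, Corollary 7.21.4]. This gives an identity of polynomials in $m$:
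$$
\sum_i\frac{(m-a_i+1)\cdots(m-a_i+N)}{N!}
=\prod_{(x,y)\in\lambda}\frac{h(m)+y-x}{\operatorname{hook}(x,y)} ,
$$
where $(x,y)$ is the box in row $x$ and column $y$. Evaluate at $m=-q$, for an integer $q\ge1$.

On the left, the $i$th term is zero if $q+a_i\le N$, and has sign $(-1)^N$ otherwise. So the left side vanishes exactly when $q\le N-\operatorname{reg}M_\lambda$.

On the right, if $q\le n$ then $h(-q)=0$, and the box $(1,1)$ gives a zero factor. If $q=n+1+j$ with $j\ge0$, then $h(-q)=(-1)^n\binom{n+j}{n}$. The contents $y-x$ fill the integer interval from $1-\#\text{rows}$ to $\#\text{columns}-1$, so some factor vanishes exactly when $\binom{n+j}{n}<w$. Hence the right side vanishes exactly when $q\le n+j_\lambda$.

Therefore $N-\operatorname{reg}M_\lambda=n+j_\lambda$. ∎

We have $j_\lambda=0$ exactly when $n$ is even and $\lambda=(d)$, or $n$ is odd and $\lambda=(1^d)$. Thus $\operatorname{reg}A=(d-1)n$ and every $\operatorname{reg}M_\lambda\le(d-1)n$. The ring $B=M_{(d)}$ attains this bound if and only if $n$ is even. This is [RSW, Theorem 3.9], whose last assertion needs $d\ge2$, since $A=B$ when $d=1$. The exact values in Proposition 3 can also be deduced from the duality in [RSW, §3].
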